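# Infinite-dimensional stochastic differential equations: counterexamples to the tail theorem and a direct proof of uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Osada and Tanemura [OT] derives strong existence and pathwise uniqueness for infinite systems of interacting Brownian motions from tail triviality of a random point field. We show that this theorem is false as stated, so that no proof of it at full strength exists. We give two explicit counterexamples with unit diffusion matrix. In the first, the solutions are stationary. The second is a gradient system with a pair potential.

We then prove two positive results by short arguments. One is the strong-solution criterion in the first tail theorem of [OT], in full generality. The other gives the conclusion of the main theorem under an explicit condition on the force and an integrability condition on the solutions. It covers the sine$_\beta$ dynamics for $\beta=2,4$ and $C^2$ Ruelle-class potentials with polynomial decay. It does not cover the Ginibre dynamics or singular potentials in dimension $d\ge2$.

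**Keywords:** interacting Brownian motions; strong solutions; pathwise uniqueness; tail $\sigma$-fields.

## 1. Introduction

Infinitely many Brownian particles in $\mathbb R^d$, with a free potential $\Phi$ and a pair potential $\Psi$, are governed by the infinite-dimensional stochastic differential equation (ISDE)
$$
dX^i_t=dB^i_t-\frac\beta2\nabla\Phi(X^i_t)\,dt-\frac\beta2\sum_{j\ne i}\nabla_x\Psi(X^i_t,X^j_t)\,dt\qquad(i\in\mathbb N).\tag{1.1}
$$
Lang [La] and Fritz [Fr] solved (1.1) for smooth potentials of finite range. Osada [O1, O2] constructed reversible weak solutions for long-range potentials. The following two examples will be treated below.

**Sine$_\beta$ interacting Brownian motion.** Here $d=1$ and
$$
dX^i_t=dB^i_t+\frac\beta2\lim_{r\to\infty}\sum_{j\ne i,\ |X^i_t-X^j_t|<r}\frac{dt}{X^i_t-X^j_t}.\tag{1.2}
$$

**Ruelle-class potentials.** Here $\Phi=0$ and $\Psi(x,y)=\Psi(x-y)$ has integrable polynomial decay.

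Osada and Tanemura [OT, Theorem 3.1] stated a general principle for such equations. It says that a weak solution is strong and unique if the finite subsystems are uniquely solvable, the one-time laws are absolutely continuous with respect to a tail trivial measure, and two mild path conditions hold. This principle is used in [KOT1, KOT2] and, recently, in [AS]. We know of no other proof of it and of no correction. For (1.2), Tsai [Ts] proved strong existence and uniqueness for all $\beta\ge1$ by an independent method; see also [AL].

**The principle is false.** We therefore cannot simplify its proof. Instead we disprove it and give short proofs of what we can retain. There are three steps.

The first step is a half-page proof that a solution is strong exactly when the tail of the labeled path is trivial given the noise.

The second step shows that tail triviality of the random point field does not imply this conditional triviality. Consider white noise that is transported along the line, damped, and replenished by fresh noise. Test it against the derivatives of one bump function supported in $(0,1)$. The resulting coordinates solve a closed nearest-neighbour system and are independent standard Gaussians at each time. Yet at time $1$ they depend on initial data from outside $(0,1)$, which the initial coordinates do not record.

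The third step replaces the tail argument by one deterministic weighted $\ell^2$ estimate for the difference of two solutions.

Several ingredients are classical.

- Non-uniqueness coming from infinity goes back to Tikhonov and to Jacobi matrices of indeterminate moment problems [Ak]. For infinite-dimensional diffusions see [Eb, BDRS], and for a stochastically forced skew Jacobi chain see [MSV].
- Our second example is a discrete analogue of null solutions of the heat equation that are bounded at each positive time [CK].
- The danger in conditioning a trivial tail is known from [Ci, vW].
- Our estimate combines logarithmic density bounds as in [La, Fr], Davies' weighted quadratic form [Da], and the Osgood–Yudovich argument [Yu]. Monotonicity of the one-dimensional force is also the basis of [Ts], in a different form.

Section 2 fixes the definitions and Section 3 states the results. Sections 4, 5 and 6 carry out the three steps, and Section 7 treats the examples. Statement numbers in [OT] refer to the arXiv version marked as accepted for publication.

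## 2. Preliminary: solutions and the five conditions

Let $\mathsf S$ be the space of locally finite configurations $\mathsf s=\sum_i\delta_{s_i}$ in $\mathbb R^d$. Let $\mathsf S_{\rm s.i.}$ consist of the simple infinite ones. Write $\pi_r^c$ for restriction to $\{|x|>r\}$, and put $\mathcal T(\mathsf S)=\bigcap_r\sigma[\pi_r^c]$. For $\mathbf X=(X^i)_{i\in\mathbb N}$ put
$$
\mathsf X_t=\sum_i\delta_{X^i_t},\qquad \mathsf X^{i\diamondsuit}_t=\mathsf X_t-\delta_{X^i_t},\qquad \mathbf X^m=(X^i)_{i\le m},\qquad \mathbf X^{m*}=(X^i)_{i>m},
$$
and let $\mathsf X^{m*}$ be the unlabeled version of $\mathbf X^{m*}$.

The setting of [OT, §3] allows any Borel set $\mathsf S_{\rm sde}\subset\mathsf S_{\rm s.i.}$ and any Borel coefficients $\sigma(x,\mathsf y)$, $b(x,\mathsf y)$ defined for $\delta_x+\mathsf y\in\mathsf S_{\rm sde}$. The ISDE is
$$
dX^i_t=\sigma(X^i_t,\mathsf X^{i\diamondsuit}_t)\,dB^i_t+b(X^i_t,\mathsf X^{i\diamondsuit}_t)\,dt,\qquad \mathsf X_t\in\mathsf S_{\rm sde}\ \text{ for all }t.\tag{2.1}
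$$
A *weak solution* is a continuous adapted pair $(\mathbf X,\mathbf B)$ satisfying (2.1), where $\mathbf B$ is an $\{\mathcal F_t\}$-Brownian motion and $E\int_0^T(|\sigma|^2+|b|)\,dt<\infty$ for each particle and each $T$.

Probability spaces are standard, and $P_{\mathbf s}=P(\,\cdot\mid\mathbf X_0=\mathbf s)$. A solution starting at $\mathbf s$ is *strong* if $\mathbf X=F_{\mathbf s}(\mathbf B)$ a.s. for a measurable non-anticipating map $F_{\mathbf s}$.

Given a weak solution and $m\in\mathbb N$, consider the equation for $m$ particles in the environment $\mathbf X^{m*}$:
$$
dY^i_t=\sigma(Y^i_t,\mathsf Y^{i\diamondsuit}_t+\mathsf X^{m*}_t)\,dB^i_t+b(Y^i_t,\mathsf Y^{i\diamondsuit}_t+\mathsf X^{m*}_t)\,dt,\qquad Y^i_0=s_i\quad(i\le m),\tag{2.2}
$$
subject to $\mathsf Y_t+\mathsf X_t^{m*}\in\mathsf S_{\rm sde}$. For a probability measure $\mu$ on $\mathsf S$, the conditions of [OT] are as follows.

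- **(TT)** $\mu$ is trivial on $\mathcal T(\mathsf S)$.
- **(AC)** The law of $\mathsf X_t$ is absolutely continuous with respect to $\mu$ for every $t>0$.
- **(SIN)** A.s., $\mathsf X$ is a continuous $\mathsf S_{\rm s.i.}$-valued path, and no particle leaves to or enters from infinity.
- **(NBJ)** A.s., only finitely many particles visit a bounded set in a bounded time interval.
- **(IFC)** For a.e. $\mathbf s$ and every $m$, equation (2.2) has a unique solution under $P_{\mathbf s}$, and it is a non-anticipating function $F^m_{\mathbf s}(\mathbf B^m,\mathbf X^{m*})$.

**Definition 2.1** ([OT, Definition 3.11]). Let $\lambda$ be the law of $\mathbf X_0$. We call $\{F_{\mathbf s}\}$ a *family of unique strong solutions under a constraint* $(\bullet)$ if the law of $F_{\mathbf s}(\mathbf B)$ is measurable in $\mathbf s$, the $\lambda$-mixture of these laws satisfies $(\bullet)$, and the following hold.

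(i) Every weak solution $(\hat{\mathbf X},\hat{\mathbf B})$ that satisfies $(\bullet)$ and has initial law absolutely continuous with respect to $\lambda$ obeys $\hat{\mathbf X}=F_{\mathbf s}(\hat{\mathbf B})$ $\hat P_{\mathbf s}$-a.s., for a.e. $\mathbf s$.

(ii) For $\lambda$-a.e. $\mathbf s$ and any Brownian motion $\mathbf B'$, the process $F_{\mathbf s}(\mathbf B')$ is a strong solution starting at $\mathbf s$ and satisfying $(\bullet)$.

## 3. The main theorems: Theorems 3.2–3.4

### 3.1. Failure of the general statement

**Claim 3.1** ([OT, Theorem 3.1]). *Suppose that $\mu$ satisfies* (TT) *and that* (2.1) *has a weak solution satisfying* (IFC), (AC), (SIN) *and* (NBJ). *Then there is a family of unique strong solutions under these four constraints.*

**Theorem 3.2.** *There are an ISDE* (2.1) *with $d=2$ and $\sigma=I$, and a measure $\mu$ satisfying* (TT), *with the following properties. Each solution below satisfies* (IFC), (SIN) *and* (NBJ), *and its configuration has law $\mu$ at every time $t\ge0$.*

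1. *There are weak solutions $(\mathbf X,\mathbf B)$ and $(\hat{\mathbf X},\mathbf B)$ on one filtered space with $\mathbf X_0=\hat{\mathbf X}_0$ and $\mathbf X\ne\hat{\mathbf X}$ a.s.*
2. *For a.e. $\mathbf s$, the solution $\mathbf X$ is not strong under $P_{\mathbf s}$.*
3. *There is a weak solution with the same initial law as $\mathbf X$ but a different law.*

**Theorem 3.3.** *There are an ISDE of the gradient form* (1.1) *with $d=2$, a measure $\mu$ satisfying* (TT), *and two weak solutions with the same initial value and the same Brownian motion, such that:*

- *both satisfy* (IFC), (AC), (SIN) *and* (NBJ)*;*
- *one of them is $\mu$-reversible;*
- *their laws are different.*

Each theorem contradicts Definition 2.1 (i), so Claim 3.1 is false. Corollaries 3.2 and 3.3 of [OT] fail with it. So does [OT, Theorem 3.4] on non-trivial tails, because in our examples $\mathsf X_0$ has law $\mu$ and the tail decomposition of $\mu$ has a single component.

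### 3.2. A theorem that holds

Put $\langle x\rangle=2+|x|$. Fix $0<\alpha\le1$ and $0<\gamma<\alpha/2$, and put $k(x)=\langle x\rangle^{-d-\alpha}$. We consider a force $f=f_0+f_1$ satisfying two conditions.

- **(F0)** $f_0\in C^1(\mathbb R^d;\mathbb R^d)$, $|f_0(x)|\le c\langle x\rangle^{-d}$ and $|\nabla f_0(x)|\le c\,k(x)$.
- **(F1)** If $d\ge2$, then $f_1=0$ and $\kappa=0$. If $d=1$, then $f_1$ is odd, is $C^1$ off the origin, vanishes for $|x|\ge1$, and satisfies $-\kappa(|x|)\le f_1'(x)\le0$. Here $\kappa$ is non-increasing on $(0,\infty)$ and vanishes on $(1,\infty)$.

Take $\sigma=I$ and
$$
b(x,\mathsf y)=b_0(x,\mathsf y)+\sum_jf_1(x-y_j),\qquad b_0(x,\mathsf y)=\lim_{r\to\infty}\sum_{|x-y_j|<r}f_0(x-y_j).\tag{3.1}
$$
With $B_1(x)$ the open unit ball around $x$, define
$$
N(\mathsf s)=\sup_x\frac{\mathsf s(B_1(x))}{\log\langle x\rangle},
$$
$$
G(\mathsf s)=N(\mathsf s)+\sup_i\frac{|b_0(s_i,\mathsf s^{i\diamondsuit})|+\sum_{j\ne i}|f_1(s_i-s_j)|}{\langle s_i\rangle^\gamma}+\sup_i\frac{\sum_{j\ne i}\kappa(|s_i-s_j|)}{\langle s_i\rangle}.
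$$
If a limit in (3.1) does not exist, we set that value of $b_0$ to $0$ and put $G=\infty$. The new condition on solutions is time integrability.

- **(TI)** A.s., $N(\mathsf X_0)<\infty$ and $\int_0^TG(\mathsf X_t)\,dt<\infty$ for all $T$.

**Theorem 3.4.** *Assume* (F0) *and* (F1).

1. *There is a Borel map $F$ such that every weak solution satisfying* (TI) *obeys $\mathbf X=F(\mathbf X_0,\mathbf B)$ a.s.*
2. *If such a weak solution exists, then $F_{\mathbf s}=F(\mathbf s,\cdot)$ is a family of unique strong solutions under* (TI).
3. *If $\int G\,d\mu<\infty$, then* (TI) *holds for every weak solution such that $P\circ\mathsf X_t^{-1}\le C_T\,\mu$ for $0\le t\le T$ and all $T$. In particular, it holds for every $\mu$-stationary solution.*

### 3.3. The role of the assumptions

Theorem 3.4 uses neither (TT) nor (IFC). When $G<\infty$ $\mu$-a.s., (AC) makes $G(\mathsf X_t)$ finite for a.e. $t$, and (TI) asks that it be locally integrable. We do not prove uniqueness under (AC) alone. By Theorem 3.2, strengthening (AC) even to stationarity does not rescue Claim 3.1, so some further hypothesis is unavoidable.

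The coefficients in our counterexamples are unbounded and are not translation invariant, as Claim 3.1 permits. They do not disprove the assertions of [OT] about the Ginibre, Lennard-Jones or Riesz dynamics. They show that those assertions cannot be justified by Claim 3.1. We do not reprove them.

## 4. Solutions and tail $\sigma$-fields: the first tail theorem

Fix $\mathbf s$. The form of the coefficients plays no role in this section, so it also covers the path-dependent equations of [OT, §4].

**Lemma 4.1.** *Let $(\mathbf X,\mathbf B)$ be a weak solution starting at $\mathbf s$, and suppose that $\mathbf X=F(\mathbf B)$ a.s. with $F$ Borel. Then $\mathbf X$ is strong. For any Brownian motion $\mathbf B'$, the pair $(F(\mathbf B'),\mathbf B')$ is a solution with the same law.*

*Proof.* Let $Z$ be a bounded Borel function of $(\mathbf X_u)_{u\le t}$. The increments of $\mathbf B$ after time $t$ are independent of $\mathcal F_t$. Hence
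$$Z=E[Z\mid\mathbf B]=E[Z\mid\mathbf B_u,\ u\le t]\quad\text{a.s.}$$
So $F$ is non-anticipating up to null sets. For adapted processes, solving the equation is a property of the joint law, which gives the last assertion. ∎

Let $\mathcal T_{\rm path}=\bigcap_m\sigma[\mathbf w^{m*}]$ on the labeled path space. Let $Q_{\mathbf b}$ be the conditional law of $\mathbf X$ given $\mathbf B=\mathbf b$.

**Theorem 4.2** ([OT, Theorems 4.1 (1) and 4.5 (1)]). *A weak solution starting at $\mathbf s$ and satisfying* (IFC) *is strong if and only if $\mathcal T_{\rm path}$ is $Q_{\mathbf b}$-trivial for a.e. $\mathbf b$.*

*Proof.* Since $\mathbf X^m$ solves (2.2), we have $\mathbf X^m=F^m_{\mathbf s}(\mathbf B^m,\mathbf X^{m*})$ a.s., and we may take $F^m_{\mathbf s}$ Borel. Thus, for a.e. $\mathbf b$ and $Q_{\mathbf b}$-a.e. $\mathbf w$,
$$
w^i_t=\limsup_{m\to\infty}F^{m,i}_{\mathbf s}(\mathbf b^m,\mathbf w^{m*})_t\qquad\text{for all }i,t,
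$$
where the upper limit is taken componentwise. For fixed $\mathbf b$, the right side is $\mathcal T_{\rm path}$-measurable. Therefore $\mathcal T_{\rm path}$ is $Q_{\mathbf b}$-trivial if and only if $Q_{\mathbf b}$ is a point mass. This holds for a.e. $\mathbf b$ if and only if $\mathbf X$ is a.s. a Borel function of $\mathbf B$. Now apply Lemma 4.1. ∎

**Remark 4.1.** The uniqueness half of the first tail theorem is equally short if uniqueness for (2.2) also holds up to stopping times. This is slightly more than (IFC) says.

Let $\mathbf X=F(\mathbf B)$ and $\mathbf X'=F'(\mathbf B)$ be strong solutions whose conditional laws agree on $\mathcal T_{\rm path}$. The paths that agree with $F(\mathbf b)$ in all but finitely many coordinates form a tail event. Hence, a.s., $\tau_m=\inf\{t:\mathbf X^{m*}_t\ne\mathbf X'^{m*}_t\}$ is infinite for some $m$. Up to time $\tau_m$, both $\mathbf X^m$ and $\mathbf X'^m$ solve (2.2), so they coincide. Thus $\mathbf X=\mathbf X'$.

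## 5. Proof of Theorems 3.2 and 3.3

### 5.1. From linear chains to particle systems

Let $(a_{nm})_{n,m\ge1}$ be a real tridiagonal matrix. Consider the chain
$$
dU^n_t=dW^n_t+\sum_ma_{nm}U^m_t\,dt\qquad(n\ge1),\tag{5.1}
$$
where the $W^n$ are independent real Brownian motions. A solution is required to be continuous and adapted, with $E\int_0^T|U^n_t|\,dt<\infty$.

We realize $U^n$ as the height of a particle in the strip $S_n=(n\pi,(n+1)\pi)\times\mathbb R$. Let $\mathsf S_{\rm sde}$ consist of the configurations with exactly one point in each $S_n$, $n\ge1$, and no other point. Label the points by their strips. For $x=(v,u)\in S_n$ put
$$
\sigma=I,\qquad b(x,\mathsf y)=\Big(\cot v,\ \sum_ma_{nm}u_m\Big),\tag{5.2}
$$
where $u_m$ is the height of the point of $\delta_x+\mathsf y$ in $S_m$.

The horizontal equation is $dV=d\tilde W+\cot V\,dt$ on $(n\pi,(n+1)\pi)$. Its drift is locally Lipschitz, and its scale density $\sin^{-2}v$ is not integrable at either end. So it has a unique strong solution, which never reaches the ends. This solution is reversible for $\frac2\pi\sin^2v\,dv$, and $\cot v$ is integrable for that law.

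Given a solution $(U,W)$ of (5.1), take independent stationary horizontal solutions $(V^n,\tilde W^n)$, independent of the filtration of $(U,W)$. Put
$$X^n=(V^n,U^n),\qquad B^n=(\tilde W^n,W^n).$$
For a law $\nu$ on $\mathbb R^{\mathbb N}$, let $\mu_\nu$ be the law of $\sum_n\delta_{(V^n_0,u_n)}$, where $u$ has law $\nu$ and is independent of $V$.

**Lemma 5.1.**

1. *$(\mathbf X,\mathbf B)$ is a weak solution of* (2.1), (5.2) *satisfying* (IFC), (SIN) *and* (NBJ).
2. *If $U_t$ has law $\nu$, then $\mathsf X_t$ has law $\mu_\nu$. The same implication holds for absolute continuity.*
3. *Let $(\eta_n)$ be independent standard Gaussians. If $\nu$ is the law of $(\eta_n)_n$ or of $(\sum_{l\ge n}2^{-l/2}\eta_l)_n$, then $\mu_\nu$ satisfies* (TT).

*Proof.* (1) The equation and the integrability hold by construction. Particle $n$ stays in $S_n$, and a bounded set meets finitely many strips. This gives (SIN) and (NBJ).

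In (2.2), continuity and the state constraint keep $Y^i$ in $S_i$. Hence (2.2) splits into $m$ horizontal equations and the linear equation
$$
dy^n_t=dW^n_t+\sum_{l\le m}a_{nl}\,y^l_t\,dt+a_{n,m+1}U^{m+1}_t\,dt\qquad(n\le m).
$$
The horizontal equations have unique strong solutions. By variation of constants, the linear equation has a unique solution, which is a non-anticipating Borel function of $(W^1,\dots,W^m,U^{m+1})$. This is (IFC).

(2) The vector $V_t$ is independent of $U_t$ and has the law of $V_0$.

(3) The configuration is a function of the independent sequence $(V^n_0,\eta_n)_n$. Changing finitely many terms of this sequence moves finitely many points, and so does not affect an event of $\mathcal T(\mathsf S)$. Kolmogorov's zero-one law applies. ∎

We obtain solutions of (5.1) from semigroups. Let $(T_t)$ be a strongly continuous semigroup on a real separable Hilbert space $H$, with generator $\mathcal A$. Let $(e_n)$ be an orthonormal sequence in $D(\mathcal A)$, *not necessarily complete*, such that $\mathcal Ae_n=\sum_ma_{nm}e_m$.

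Let $\xi:H\to L^2(P)$ be bounded, linear and centered Gaussian, and let $\mathcal W$ be an independent cylindrical Brownian motion on $H$. Use the filtration generated by $\xi$ and the past of $\mathcal W$, and put
$$
U_t(\phi)=\xi(T_t\phi)+\int_0^t\langle T_{t-r}\phi,d\mathcal W_r\rangle.\tag{5.3}
$$

**Lemma 5.2.** *The processes $U^n_t=U_t(e_n)$ have continuous versions that solve* (5.1) *with $W^n=\mathcal W(e_n)$ and $U^n_0=\xi(e_n)$.*

*Proof.* For $\phi\in D(\mathcal A)$, insert $T_t\phi=\phi+\int_0^tT_r\mathcal A\phi\,dr$ into (5.3). The stochastic Fubini theorem gives
$$U_t(\phi)=\xi(\phi)+\mathcal W_t(\phi)+\int_0^tU_r(\mathcal A\phi)\,dr.$$
Take $\phi=e_n$. The second moments are locally bounded in $t$, which gives the required integrability. ∎

### 5.2. Proof of Theorem 3.2

Fix a non-zero real $\chi\in C_c^\infty((0,1))$. The functions $\chi,\chi',\chi'',\dots$ are linearly independent, as the Fourier transform shows. Orthonormalize them in $L^2(\mathbb R)$ to obtain $e_1,e_2,\dots$, all supported in $(0,1)$.

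We have $e_n'\in\operatorname{span}(e_1,\dots,e_{n+1})$ and $\langle e_n',e_m\rangle=-\langle e_n,e_m'\rangle$. Hence
$$
e_n'=c_ne_{n+1}-c_{n-1}e_{n-1},\qquad c_n=\langle e_n',e_{n+1}\rangle,\quad c_0=0.
$$
Take $H=L^2(\mathbb R)$ and $T_t\phi=e^{-t/2}\phi(\cdot+t)$. Let $\xi$ be white noise, so that $E[\xi(\phi)\xi(\psi)]=\langle\phi,\psi\rangle$. Lemma 5.2 gives a solution of
$$
dU^n_t=dW^n_t+\big(c_nU^{n+1}_t-c_{n-1}U^{n-1}_t-\tfrac12U^n_t\big)\,dt.\tag{5.4}
$$
By (5.3),
$$
E[U_t(\phi)U_t(\psi)]=\Big(e^{-t}+\int_0^te^{-(t-r)}dr\Big)\langle\phi,\psi\rangle=\langle\phi,\psi\rangle.
$$
So $U_t$ has the standard Gaussian product law $\nu$ for every $t$. By Lemma 5.1, $\mu=\mu_\nu$ satisfies (TT), and the associated solution $\mathbf X$ satisfies (IFC), (SIN) and (NBJ) and has one-time laws $\mu$.

(1) Put
$$\hat\xi(\phi)=\xi(\phi1_{[0,1]})-\xi(\phi1_{[0,1]^c}).$$
This is again a white noise, and $\hat\xi(e_n)=\xi(e_n)$ for all $n$. Construct $\hat U$ and $\hat{\mathbf X}$ from $\hat\xi$, with the same $\mathcal W$, $V$ and $\tilde W$. Then $\hat{\mathbf X}$ has the same initial value and the same Brownian motion as $\mathbf X$. Since $T_1e_1$ is supported in $(-1,0)$,
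$$
U^1_1-\hat U^1_1=2\,\xi(T_1e_1)\ne0\quad\text{a.s.}
$$

(2) The pairs $(\mathbf X,\mathbf B)$ and $(\hat{\mathbf X},\mathbf B)$ have the same law under $P$, hence under $P_{\mathbf s}$ for a.e. $\mathbf s$. If $\mathbf X=F_{\mathbf s}(\mathbf B)$ held $P_{\mathbf s}$-a.s., then so would $\hat{\mathbf X}=F_{\mathbf s}(\mathbf B)$. This contradicts (1).

(3) Repeat the construction with $H=L^2(\mathbb R/\mathbb Z)$. The functions $e_n$, the numbers $c_n$, equation (5.4) and the one-time law $\nu$ are unchanged. But $E[U^1_0U^1_1]=\langle e_1,T_1e_1\rangle$ equals $e^{-1/2}$ on the circle and $0$ on the line. ∎

### 5.3. Proof of Theorem 3.3

Now put $c_0=0$ and $c_n=2^n$ for $n\ge1$. Define the symmetric tridiagonal matrix $A$ by
$$
(Au)_n=c_n(u_n-u_{n+1})-c_{n-1}(u_{n-1}-u_n),
$$
and take $a=-A/2$. Then (5.2) is (1.1) with $\beta=1$ and $\Phi(v,u)=-2\log|\sin v|$. The pair potential is $\frac12c_n(u-u')^2$ for two points of heights $u,u'$ in $S_n$ and $S_{n+1}$, and is zero for all other pairs.

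*The reversible solution.* Let $\nu$ be the law of $u=(\sum_{l\ge n}2^{-l/2}\eta_l)_n$. Its covariance matrix $\Gamma_{nm}=2^{1-\max(n,m)}$ has summable entries. So $\nu$ is carried by $\ell^2$, and $\Gamma$ is a bounded non-negative operator on $\ell^2$.

We have $c_n(\Gamma_{nm}-\Gamma_{n+1,m})=1_{\{n\ge m\}}$. Hence $A\Gamma=I$ as matrices, and $\Gamma A=I$ by transposition. The rows of $A$ are finitely supported, so $A(\Gamma\phi)=\phi$ for all $\phi\in\ell^2$. Thus $\Gamma$ is injective and $L=\Gamma^{-1}$ is positive and self-adjoint. Its domain $\Gamma\ell^2$ contains the unit vectors $e_n$, and $L$ acts on its domain as the matrix $A$.

Apply Lemma 5.2 with $H=\ell^2$, $T_t=e^{-tL/2}$ and $\xi(\phi)=\langle\phi,u\rangle$. From (5.3),
$$
E[U_t(\phi)U_r(\psi)]=\langle\Gamma T_{|t-r|}\phi,\psi\rangle.
$$
Hence $U$ is stationary and reversible with one-time law $\nu$. By Lemma 5.1, $\mu=\mu_\nu$ satisfies (TT), and $\mathbf X$ is a $\mu$-reversible solution satisfying all four conditions.

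*The second solution.* Let $g_n=(n+1)2^{1-n}$, so that $g\in\ell^2$. Then $c_n(g_n-g_{n+1})=n$. Hence, as matrix identities, $Ag=(1,1,\dots)$ and $A^2g=0$. Put
$$
h_t=A^2(T_tg)\qquad(t\ge0).
$$
Each coordinate of $h_t$ is a fixed finite combination of coordinates of $T_tg$. It is therefore continuous on $[0,\infty)$, and $h_0=0$.

For $t>0$ we have $T_tg\in\bigcap_pD(L^p)$. So $h_t=L^2T_tg$ is a non-zero element of $D(L)$, and $\dot h_t=-\frac12Ah_t$. Consequently $\hat U=U+h$ solves (5.1) with the same initial value and the same $W$.

Finally, $h_t\in\Gamma\ell^2\subset\Gamma^{1/2}\ell^2$. By the Cameron–Martin theorem, the law of $\hat U_t$ is equivalent to $\nu$. By Lemma 5.1, $\hat{\mathbf X}$ satisfies (IFC), (AC), (SIN) and (NBJ). Its law differs from that of $\mathbf X$, because $E\hat U_t=h_t\ne0$ for $t>0$. ∎

### 5.4. Where the original argument fails

By Theorems 3.2 (2) and 4.2, the second tail theorem [OT, Theorem 5.1] is false. Its proof twice treats a null set that depends on an event as if it did not.

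The first place is [OT, Proposition 5.5]. It asserts that, under (TT) and (AC), the joint law of $(\mathsf X_{t_1},\mathsf X_{t_2})$ agrees with $\mu\otimes\mu$ on the joint spatial tail. Take $\mu$ Poisson and $\mathsf X$ constant in time. The tail event that the two configurations agree outside some ball has probability $1$, but has $\mu\otimes\mu$-measure $0$.

The second place is the proof of [OT, Lemma 5.13]. Lemma 5.11 there says that each *fixed* cylindrical tail event has conditional probability $0$ or $1$ for a.e. $(\mathbf s,\mathbf b)$. It is then applied to an event that depends on $(\mathbf s,\mathbf b)$.

## 6. Proof of Theorem 3.4

### 6.1. Three elementary bounds

**Lemma 6.1.** *For $\varepsilon>0$, $x,y\in\mathbb R^d$ and $\mathsf s\in\mathsf S$,*
$$
\sum_j\langle x-s_j\rangle^{-d-\varepsilon}\le c_\varepsilon N(\mathsf s)\log\langle x\rangle,\tag{6.1}
$$
$$
\sum_jk(x-s_j)\,k(s_j)\le c\,N(\mathsf s)\,k(x)\log\langle x\rangle,\tag{6.2}
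$$
$$
|f_0(x)-f_0(y)|\le c\,\big(k(x)+k(y)\big)\,|x-y|.\tag{6.3}
$$

*Proof.* Cover $\mathbb R^d$ by a lattice of unit balls. The sum in (6.1) is then at most $cN(\mathsf s)\int\langle x-z\rangle^{-d-\varepsilon}\log\langle z\rangle\,dz$. Now use $\log\langle z\rangle\le\log\langle x\rangle+\log\langle x-z\rangle$.

One of $\langle x-z\rangle$ and $\langle z\rangle$ is at least $\langle x\rangle/2$. Hence $k(x-z)k(z)\le c\,k(x)\big(k(x-z)+k(z)\big)$, and (6.2) follows from (6.1).

For (6.3), assume $|x|\le|y|$. If $|x-y|\le\langle x\rangle/2$, use the mean value theorem. Otherwise, since $\alpha\le1$,
$$|f_0(x)|+|f_0(y)|\le c\langle x\rangle^{-d}\le c\,k(x)\langle x\rangle\le 2c\,k(x)|x-y|.\qquad∎$$

### 6.2. Uniqueness for a fixed driving path

**Proposition 6.2.** *Let $N(\mathsf s)<\infty$. Let $\boldsymbol\omega=(\omega^i)$ be a continuous path with $\sup_i\sup_{t\le T}|\omega^i_t|/\langle s_i\rangle^\gamma<\infty$ for all $T$. Then there is at most one continuous collision-free path $\mathbf x$ such that*
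$$
x^i_t=s_i+\omega^i_t+\int_0^tb(x^i_u,\mathsf x^{i\diamondsuit}_u)\,du\quad\text{for all }i,t,\qquad\int_0^TG(\mathsf x_u)\,du<\infty\quad\text{for all }T.
$$

*Proof.* Let $\mathbf x$ and $\mathbf y$ be two such paths, and fix $T$. Put $D_i=x^i-y^i$ and $g(t)=G(\mathsf x_t)+G(\mathsf y_t)$. Constants $C$ may depend on $T$ and on the paths, but not on $i$, $j$ or $t\le T$.

*Step 1: displacements.* The finite number $m_i=\sup_{t\le T}|x^i_t-s_i|$ satisfies $m_i\le C(\langle s_i\rangle+m_i)^\gamma$. Since $\gamma<1$, it follows that
$$
|x^i_t-s_i|\le C\langle s_i\rangle^\gamma,\qquad C^{-1}\langle s_i\rangle\le\langle x^i_t\rangle\le C\langle s_i\rangle.\tag{6.4}
$$
The same holds for $\mathbf y$. In particular, $|D_i|\le C\langle s_i\rangle^\gamma$ and $|\dot D_i|\le Cg\,\langle s_i\rangle^\gamma$.

Fix $i$ and a time with $g(t)<\infty$. By (6.4), for large $r$ the index sets $\{j:|x^i_t-x^j_t|<r\}$ and $\{j:|s_j|<r\}$ differ only in particles within distance $O(r^\gamma)$ of the sphere of radius $r$. There are $O(r^{d-1+\gamma}\log r)$ such particles, and each contributes $O(r^{-d})$ to (3.1). So the limits defining $b_0$ for $\mathbf x$ and for $\mathbf y$ may both be taken along $\{j:|s_j|<r\}$. Hence, for a.e. $t$,
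$$
\dot D_i=\sum_{j\ne i}\big(f(x^i-x^j)-f(y^i-y^j)\big).\tag{6.5}
$$

Put $w_i=k(s_i)^{1/2}$, $\delta=(\alpha-2\gamma)/2$, and
$$
\mathcal E(t)=\sum_iw_i^2\,|D_i(t)|^2.
$$
By (6.1),
$$
\sum_iw_i^2\langle s_i\rangle^{2\gamma+\delta}\log\langle s_i\rangle<\infty.\tag{6.6}
$$
So $\mathcal E$ is absolutely continuous and $\dot{\mathcal E}=2\sum_iw_i^2D_i\cdot\dot D_i$. According to (6.5), write $\dot{\mathcal E}=J_0+J_1$ for the contributions of $f_0$ and $f_1$.

*Step 2: the regular part.* Put $k_{ij}=k(x^i-x^j)+k(y^i-y^j)$. By (6.3),
$$
J_0\le C\sum_{i,j}w_i^2k_{ij}\big(|D_i|^2+|D_j|^2\big).
$$
By (6.4), $w_i^2$ is comparable to both $k(x^i)$ and $k(y^i)$. Thus (6.1) and (6.2) give
$$\sum_jk_{ij}\le Cg\log\langle s_i\rangle,\qquad \sum_iw_i^2k_{ij}\le Cg\,w_j^2\log\langle s_j\rangle.$$
Therefore
$$
J_0\le Cg\sum_iw_i^2|D_i|^2\log\langle s_i\rangle.\tag{6.7}
$$

*Step 3: the singular part, for $d=1$.* There are no collisions, so $x^i-x^j$ and $y^i-y^j$ have the same sign. By (F1),
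$$
f_1(x^i-x^j)-f_1(y^i-y^j)=-K_{ij}(D_i-D_j),
$$
where $K_{ij}=K_{ji}$ and $0\le K_{ij}\le\kappa(|x^i-x^j|)+\kappa(|y^i-y^j|)$.

The double series $J_1$ converges absolutely, by (6.6) and the bound on $\sum_j|f_1|$ contained in $G$. We may therefore symmetrize it. Using
$$
(w_i^2D_i-w_j^2D_j)(D_i-D_j)=(w_iD_i-w_jD_j)^2-(w_i-w_j)^2D_iD_j
$$
and $2|D_iD_j|\le D_i^2+D_j^2$, we obtain
$$
J_1=-\sum_{i\ne j}K_{ij}(w_i^2D_i-w_j^2D_j)(D_i-D_j)\le\sum_{i\ne j}K_{ij}(w_i-w_j)^2D_i^2.
$$
If $K_{ij}\ne0$, then particles $i$ and $j$ are within distance $1$ in $\mathbf x$ or in $\mathbf y$. By (6.4), $\langle s_i\rangle$ and $\langle s_j\rangle$ are then comparable and $|s_i-s_j|\le C\langle s_i\rangle^\gamma$. Hence $|w_i-w_j|\le Cw_i\langle s_i\rangle^{\gamma-1}$. Since $\sum_jK_{ij}\le Cg\langle s_i\rangle$ and $\gamma<1/2$,
$$
J_1\le Cg\,\mathcal E.\tag{6.8}
$$

*Step 4: conclusion.* Let $R\ge2$ and split the sum in (6.7) at $\langle s_i\rangle=R$. By (6.6)–(6.8),
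$$
\dot{\mathcal E}\le C_0\,g\,\big(\mathcal E\log R+R^{-\delta}\big),
$$
with $C_0$ independent of $R$. Suppose that $\mathcal E(t_0)=0$ and $C_0\int_{t_0}^{t_1}g\,dt\le\delta/2$. Gronwall's lemma gives
$$\mathcal E\le\tfrac\delta2R^{-\delta}R^{\delta/2}\quad\text{on }[t_0,t_1].$$
Letting $R\to\infty$ shows that $\mathcal E=0$ there. Finitely many such intervals cover $[0,T]$, and $\mathcal E(0)=0$. ∎

### 6.3. Completion of the proof

(1) Let $\Xi$ be the Borel set of pairs $(\mathbf x,\boldsymbol\omega)$ that satisfy all the conditions of Proposition 6.2 with $\mathbf s=\mathbf x_0$. By the proposition, $(\mathbf x,\boldsymbol\omega)\mapsto(\mathbf x_0,\boldsymbol\omega)$ is injective on $\Xi$.

An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse (Lusin–Souslin; [Ke, §15.A]). So there is a Borel map $F$ with $\mathbf x=F(\mathbf x_0,\boldsymbol\omega)$ on $\Xi$.

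Let $(\mathbf X,\mathbf B)$ be a weak solution satisfying (TI). It is collision-free because $\mathsf S_{\rm sde}\subset\mathsf S_{\rm s.i.}$. The Brownian motion is independent of $\mathbf X_0$. When $N(\mathsf s)<\infty$, the Gaussian tail bound and (6.1) give
$$
\sum_iP\Big(\sup_{t\le T}|B^i_t|>\langle s_i\rangle^\gamma\Big)<\infty.
$$
By the Borel–Cantelli lemma, $(\mathbf X,\mathbf B)\in\Xi$ a.s. This proves (1).

(2) Measurability in $\mathbf s$ holds because $F$ is Borel. Part (1) gives Definition 2.1 (i), and Lemma 4.1 under $P_{\mathbf s}$ gives (ii). The mixture of the laws of $F_{\mathbf s}(\mathbf B)$ is the law of $\mathbf X$, so it satisfies (TI).

(3) By Fubini's theorem, $E\int_0^TG(\mathsf X_t)\,dt\le TC_T\int G\,d\mu<\infty$. Likewise $EN(\mathsf X_0)<\infty$. ∎

## 7. Examples

We verify that $\int G\,d\mu<\infty$ in two cases. In both, a weak solution with $\mu$-reversible unlabeled process was constructed in [O1, O2]. Theorem 3.4 then shows that this solution is strong and is unique among the solutions satisfying (TI). Write $\rho^n$ for the correlation functions of $\mu$.

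**Lemma 7.1.** *If $\rho^n\le c^nn^{n/2}$ for all $n$, then $N$ has finite moments of all orders under $\mu$.*

*Proof.* For balls $B$ of radius $1+\sqrt d$, the expectation
$$E^\mu\,2^{\mathsf s(B)}=\sum_n\frac1{n!}\int_{B^n}\rho^n$$
is bounded uniformly in the center. Every unit ball lies in such a ball with a nearby center $z\in\mathbb Z^d$. Hence $\mu(N>c\,t)\le c\sum_z\langle z\rangle^{-t\log2}$, which decays exponentially as $t\to\infty$. ∎

### 7.1. Ruelle-class potentials

Let $\Psi\in C^2(\mathbb R^d)$ satisfy $|\nabla\Psi|+|\nabla^2\Psi|\le c\langle x\rangle^{-d-\alpha}$. Let $\mu$ be a Gibbs measure satisfying Ruelle's bound $\rho^n\le c^n$. Such measures exist for superstable regular potentials [Ru].

Take $f_0=-\frac\beta2\nabla\Psi$, $f_1=0$ and $\kappa=0$. By (6.1), $G\le cN$, so Lemma 7.1 gives $\int G\,d\mu<\infty$. There is no restriction on the dimension or the temperature, and $\mu$ need not be tail trivial.

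### 7.2. The sine$_\beta$ dynamics for $\beta=2,4$

For $f(x)=\beta/(2x)$, take
$$
f_1(x)=\frac{\beta(1-x^2)^2}{2x}\,1_{\{|x|<1\}},\qquad f_0=f-f_1,\qquad \kappa(r)=\frac{3\beta}{2r^2}\,1_{\{r\le1\}}.
$$
Then (F0) and (F1) hold with $\alpha=1$. We choose $\gamma=9/20$.

We use the following standard facts about the sine$_\beta$ field $\mu$ [Me].

- It is translation invariant.
- Each $\rho^n$ is an $n\times n$ determinant or a $2n\times2n$ Pfaffian with uniformly bounded entries. Hadamard's inequality therefore gives the hypothesis of Lemma 7.1.
- $\rho^2(x,y)\le c|x-y|^2$.
- $\operatorname{Var}\mathsf s(I)\le c(1+|I|)$ for every interval $I$.

*Close pairs.* Put
$$\Delta(\mathsf s)=\sup\big\{\langle s_i\rangle^{-2/5}|s_i-s_j|^{-1}:\ 0<|s_i-s_j|\le1\big\},$$
with $\sup\emptyset=0$. Bounding the supremum by a sum gives
$$
E^\mu\Delta^{14/5}\le c\int_{\mathbb R}\langle x\rangle^{-28/25}dx\int_{-1}^1|r|^{-4/5}dr<\infty.
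$$
The point $s_i$ has at most $cN\log\langle s_i\rangle$ neighbours within distance $1$. So the terms of $G$ involving $f_1$ and $\kappa$ are at most $cN(\Delta+\Delta^2)$. This is integrable by Hölder's inequality.

*Distant particles.* Put $n(r)=\mathsf s((1,r])-\mathsf s([-r,-1))$. Then $E^\mu|n(r)|\le c\sqrt r$. Moreover $n(r)/r\to0$ a.s., by Chebyshev's inequality along the squares and monotonicity of the two counts. Therefore
$$
\sum_{1<|s_j|\le r}\frac1{s_j}=\frac{n(r)}r+\int_1^r\frac{n(u)}{u^2}\,du
$$
converges a.s. to an integrable limit $p(\mathsf s)$.

Moving the center of the window in (3.1) to the origin changes the sum by $O(r^{-1}\log r)$. Since $f_0(0)=0$, it follows that the limit $b_0$ exists and
$$
b_0(s_i,\mathsf s^{i\diamondsuit})+\frac\beta2\,p(\mathsf s)=\sum_j\Big(f_0(s_i-s_j)+\frac{\beta}{2s_j}1_{\{|s_j|>1\}}\Big).
$$
The terms with $|s_j|\le2\langle s_i\rangle$ contribute at most $cN\log^2\langle s_i\rangle$ in absolute value. Each remaining term is at most $c\langle s_i\rangle s_j^{-2}$ in absolute value, so together they contribute at most $cN\log\langle s_i\rangle$.

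Thus the $b_0$-term of $G$ is at most $c(|p|+N)$, and $\int G\,d\mu<\infty$.

For (1.2), this gives a second and short route to uniqueness in equilibrium. Tsai's theorem [Ts], which uses a different class of solutions, also covers $\beta=1$ and constructs solutions out of equilibrium.

## References

[Ak] N. I. Akhiezer, *The Classical Moment Problem*, Oliver & Boyd, 1965.

[AL] T. Assiotis, F. Li, Infinite-dimensional Dyson Brownian motion(s), arXiv:2609.26386.

[AS] T. Assiotis, K. Suzuki, Sine$_\beta$ is tail trivial, arXiv:2610.10849.

[BDRS] V. I. Bogachev, G. Da Prato, M. Röckner, S. V. Shaposhnikov, An analytic approach to infinite-dimensional continuity and Fokker–Planck–Kolmogorov equations, *Ann. Sc. Norm. Super. Pisa* 14 (2015), 983–1023.

[Ci] B. S. Tsirelson, An example of a stochastic differential equation having no strong solution, *Theory Probab. Appl.* 20 (1975), 416–418.

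[CK] S.-Y. Chung, D. Kim, An example of nonuniqueness of the Cauchy problem for the heat equation, *Comm. Partial Differential Equations* 19 (1994), 1257–1261.

[Da] E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, *Amer. J. Math.* 109 (1987), 319–333.

[Eb] A. Eberle, *Uniqueness and Non-Uniqueness of Semigroups Generated by Singular Diffusion Operators*, Lecture Notes in Math. 1718, Springer, 1999.

[Fr] J. Fritz, Gradient dynamics of infinite point systems, *Ann. Probab.* 15 (1987), 478–514.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KOT1] Y. Kawamoto, H. Osada, H. Tanemura, Uniqueness of Dirichlet forms related to infinite systems of interacting Brownian motions, arXiv:1711.07796.

[KOT2] Y. Kawamoto, H. Osada, H. Tanemura, Infinite-dimensional stochastic differential equations and tail $\sigma$-fields II: the IFC condition, arXiv:2007.03214.

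[La] R. Lang, Unendlich-dimensionale Wienerprozesse mit Wechselwirkung I, II, *Z. Wahrsch. Verw. Gebiete* 38 (1977), 55–72; 39 (1977), 277–299.

[Me] M. L. Mehta, *Random Matrices*, 3rd ed., Elsevier, 2004.

[MSV] J. C. Mattingly, T. M. Suidan, E. Vanden-Eijnden, Anomalous dissipation in a stochastically forced infinite-dimensional system of coupled oscillators, arXiv:math-ph/0610066.

[O1] H. Osada, Infinite-dimensional stochastic differential equations related to random matrices, *Probab. Theory Relat. Fields* 153 (2012), 471–509.

[O2] H. Osada, Interacting Brownian motions in infinite dimensions with logarithmic interaction potentials, *Ann. Probab.* 41 (2013), 1–49.

[OT] H. Osada, H. Tanemura, Infinite-dimensional stochastic differential equations and tail $\sigma$-fields, *Probab. Theory Relat. Fields* 177 (2020), 1137–1242; arXiv:1412.8674.

[Ru] D. Ruelle, Superstable interactions in classical statistical mechanics, *Comm. Math. Phys.* 18 (1970), 127–159.

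[Ts] L.-C. Tsai, Infinite dimensional stochastic differential equations for Dyson's model, *Probab. Theory Relat. Fields* 166 (2016), 801–850.

[vW] H. von Weizsäcker, Exchanging the order of taking suprema and countable intersections of $\sigma$-algebras, *Ann. Inst. H. Poincaré B* 19 (1983), 91–100.

[Yu] V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, *USSR Comput. Math. Math. Phys.* 3 (1963), 1407–1456.
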